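\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\Alt}{Alt}
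\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Weak weak approximation]{Weak weak approximation for hyperk\"ahler varieties and in positive Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak weak approximation holds for some hyperk\"ahler varieties of every even dimension, and for some smooth projective varieties of every Kodaira dimension. The former are the Hilbert schemes of points on the Kummer surface $X$ of the square of the curve $y^2=x^3-x$, over any number field containing $\sqrt{-1}$. The latter can be defined over $\QQ$, and then have the property over every number field. Both results follow from an approximation theorem for $X$ that is uniform in the ground field. For each $n$ there is a bound $p_0(n)$ such that, over every extension of $\QQ(\sqrt{-1})$ of degree at most $n$, the rational points of $X$ are simultaneously dense at all finite places of residue characteristic greater than $p_0(n)$, including the ramified ones.
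\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth geometrically integral variety $V$ over a number field $k$ satisfies \emph{weak weak approximation} if there is a finite set $S_0$ of places such that
\[
V(k)\longrightarrow\prod_{v\in S}V(k_v)
\]
has dense image for every finite set $S$ disjoint from $S_0$. This implies the Hilbert property \cite[Th.~3.5.7]{Ser}, and so a projective variety satisfying it is algebraically simply connected \cite{CZ}. Colliot-Th\'el\`ene conjectured it for rationally connected varieties with a rational point. For K3 surfaces with a rational point, it would follow from a conjecture of Skorobogatov and the finiteness theorem of \cite{SZ}; see \cite[\S1.2]{KNS}. In the other direction, Lang's conjecture excludes varieties of general type, and Campana's conjecture \cite{Cam} excludes all non-special varieties. We refer to \cite{FJ} for a survey. These restrictions leave room for hyperk\"ahler varieties of dimension greater than two, and for many varieties of positive Kodaira dimension. As far as we know, it has been open whether weak weak approximation holds for any variety of either kind.

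The known results on hyperk\"ahler varieties concern mainly the Zariski topology. Hassett and Tschinkel \cite{HT} proved potential density for suitable Hilbert schemes of points on K3 surfaces, and Gong \cite{Gon} recently treated the known deformation types in the presence of a Lagrangian fibration. For the $p$-adic topologies, Swinnerton-Dyer \cite{SD} and Pannekoek \cite{Pan} found K3 surfaces whose rational points are dense at certain primes. The work closest to ours is that of Konstantinou, Navone and Spencer \cite{KNS}. They show that the $\QQ$-points of the Kummer surface considered here are $p$-adically dense for each prime $p$ separately. For other Kummer surfaces, they obtain simultaneous density at specially constructed infinite sets of primes. These sets are built so that the orders of the groups of points of the underlying elliptic curve and its twists modulo different primes are nearly coprime.

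We show that both kinds of varieties do occur. Let $K=\QQ(i)$, and let $X$ be the Kummer surface of $E\times E$, where $E$ is the curve $y^2=x^3-x$. Our first result, Theorem \ref{thm:hilb}, says that every Hilbert scheme $X^{[r]}$ satisfies weak weak approximation over every number field containing $K$. The second, Theorem \ref{thm:kod}, gives a smooth projective $K$-variety with the same property for each dimension $d$ and Kodaira dimension $\kappa$ with
\[
d\ge5,\qquad 0\le\kappa\le d-4.
\]
If $d\ge9$ and $\kappa\le d-8$, there is such a variety over $\QQ$ that satisfies weak weak approximation over every number field.

A rational point on one of these varieties is essentially a point of $X$ over a variable extension $L$ of the ground field, and $L$ may ramify at any prime. We therefore need approximation on $X$ with an exceptional set that does not depend on $L$. Theorem \ref{thm:uniform} provides it: if $[L:K]\le n$, then $X(L)$ is dense in $\prod_{w\in\cW}X(L_w)$ for every finite set $\cW$ of finite places of residue characteristic greater than $p_0(n)$.

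The proof has three steps. First, a group $\Gamma$ of automorphisms of $X$ induces independent alternating groups on the closed points of bounded degree modulo all large primes. Secondly, $\Gamma$ acts on their formal neighborhoods richly enough to move any \emph{embedded} tuple of local points close to a rational curve. Thirdly, every tuple is obtained from an embedded one by automorphisms and by multiplication maps of an elliptic fibration. Ramified places are handled in this last step, by division on a Tate curve.

The use of alternating groups to pass from prime to composite moduli is due to Meiri and Puder \cite{MP}, in the setting of the Markoff surface studied by Bourgain, Gamburd and Sarnak \cite{BGS}. Alternating actions of polynomial automorphisms over extensions of finite fields appear in \cite{CK}. The passage from orbits modulo $p$ to $p$-adic orbits is studied in \cite{CJ,Jan}.

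Section \ref{sec:kummer} constructs the automorphisms that we use. Sections \ref{sec:alt}, \ref{sec:formal} and \ref{sec:division} carry out the three steps above. Section \ref{sec:applications} deduces the results on Hilbert schemes and on Kodaira dimension.

\subsection{Notation}

We put $K=\QQ(i)$ and $\cO=\ZZ[i]$. For a nonzero ideal $\fa$, we write $\Lambda(\fa)$ for the kernel of the surjection $\SL_2(\cO)\to\SL_2(\cO/\fa)$. For a prime $\fp$ of $\cO$, we denote its residue characteristic by $p$, its norm by $q$, and the completion of $\cO$ by $\cO_\fp$.

An integer $n\ge3$ is fixed in Sections \ref{sec:kummer} to \ref{sec:division}. A prime is \emph{large} if its residue characteristic exceeds a bound $p_0(n)$, which will be increased finitely many times. Implied constants depend only on $n$.

\section{The Kummer surface and its automorphisms}\label{sec:kummer}

Let $\cO$ act on $E$ by $i(x,y)=(-x,iy)$, so that its action on $\Lie E$ is the inclusion $\cO\subset K$. Put $A=E\times E$, and let $X$ be the minimal resolution of $A/\pm1$. The group $\GL_2(\cO)$ and the translations by $A[2]$ act on $X$ over $K$.

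For $a\in A[2]$, let $C_a=\PP(\Lie A)$ be the exceptional curve over $a$. We put $C=C_0$ and $\Sigma=\bigcup_aC_a$. Let $D\subset X$ be the curve coming from the diagonal of $A$. For $P\in E[2]$, let $G_P$ and $F_P$ be the curves coming from $\{P\}\times E$ and $E\times\{P\}$. All these are $(-2)$-curves isomorphic to $\PP^1_K$.

\begin{lem}\label{lem:sigma}
\begin{enumerate}
\item There is an elliptic fibration $\varphi\colon X\to\PP^1$ over $K$, with zero section $C$, that has a split fiber $\Phi$ of type $\mathrm I_8$ over a rational point.
\item There is an involution $\sigma$ of $X$ over $K$ with $\sigma(C)=D$.
\item For each $a\ne0$, the group generated by $\GL_2(\cO)$ and $\sigma$ contains an element $\gamma_a$ with $\gamma_a(C)=C$ and $\gamma_a(C_a)\not\subset\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_2$ generate the $\cO$-module $E[2]$, and put $P_1=(1+i)P_2$. The curves
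\[
G_0,\ C_{(0,P_1)},\ F_{P_1},\ C_{(P_1,P_1)},\ G_{P_1},\ C_{(P_1,P_2)},\ F_{P_2},\ C_{(0,P_2)}
\]
form a cycle $\Phi$. We number them $0,\dots,7$. Such a cycle on a K3 surface is a fiber of a genus one fibration \cite[\S3]{PS}; this particular fibration appears in \cite{Ogu}. The curve $C$ meets $\Phi$ once, on component $0$, and $D$ meets it once, on component $3$. Both are therefore sections, and (1) follows.

The fiberwise map $z\mapsto D-z$ is birational, and hence is an automorphism $\sigma$ of $X$. It exchanges $C$ and $D$, which proves (2). It acts on the components of $\Phi$ by $j\mapsto3-j$, so
\[
\sigma(C_{(0,P_1)})=F_{P_1},\qquad \sigma(C_{(0,P_2)})=G_{P_1}.
\]
The points $(0,P_1)$ and $(0,P_2)$ represent the nonzero orbits of $\GL_2(\cO)$ in $A[2]$. It is thus enough to prove (3) for these two values of $a$. The automorphism $\lambda(P,P')=(2P-P',P)$ preserves $D$. The curves $\lambda^m(F_{P_1})$, $m\in\ZZ$, are pairwise distinct, and so are the curves $\lambda^m(G_{P_1})$. We can therefore take $\gamma_a=\sigma\lambda^m\sigma$ for suitable $m$.
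\end{proof}

\begin{defn}
Let $\Gamma$ be the group of automorphisms of $X$ generated by $\GL_2(\cO)$, $A[2]$ and $\sigma$. For $\beta\in\cO$, define $u_\beta\in\SL_2(\cO)$ by
\[
u_\beta(P,P')=(P,P'+\beta P).
\]
\end{defn}

Each tangent space of $X\setminus\Sigma$ is identified with $\Lie A$ up to sign. The endomorphism $(t_1,t_2)\mapsto(0,t_1)$ of $\Lie A$ thus defines a nowhere vanishing nilpotent endomorphism $N$ of the tangent bundle of $X\setminus\Sigma$.

\begin{lem}\label{lem:rho}
There is $\rho\in\Gamma$ with $\rho(C)=C$ such that the regular function $\theta=\tr(N\circ\rho^*N)$ on $X\setminus(\Sigma\cup\rho^{-1}\Sigma)$ is not constant.
\end{lem}

\begin{proof}
Let $\omega_1,\omega_2$ be the invariant differentials of the two factors of $A$. Start with $\rho=\gamma_a$ for some $a\ne0$, and write locally $\rho^*\omega_1=c_1\omega_1+c_2\omega_2$. The automorphism $\rho$ multiplies $\omega_1\wedge\omega_2$ by a constant $c$, and a matrix computation gives $\theta=-c_2^2/c$.

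Suppose that $c_1^2$ and $c_2^2$ are both constant. Then the symmetric differential $\rho^*(\omega_1^2)$ is a constant linear combination of $\omega_1^2,\omega_1\omega_2,\omega_2^2$, and so is regular off $\Sigma$. On the other hand, $\omega_1^2$ has a pole along every $C_a$, since $(dt)^2=(d\nu)^2/4\nu$ for $\nu=t^2$. Hence $\rho^{-1}\Sigma=\Sigma$, contrary to the choice of $\rho$. So one of $c_1^2,c_2^2$ is not constant. Composing $\rho$ with the exchange of the two factors interchanges them.
\end{proof}

We fix such a $\rho$. After inverting finitely many primes, the Kummer construction gives a smooth projective model $\cX$ of $X$. We may assume that $\Gamma$ acts on it and that $\varphi$ and the curves above extend to it, with the same incidences. We write $X_\fp$ for its fiber at a large prime $\fp$, and keep the names of the curves for their reductions.

\section{Closed points and alternating groups}\label{sec:alt}

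\subsection{Primitive points}

Let $\fp$ be a large prime and let $f\le n$. We write $\Omega_{\fp,f}$ for the set of closed points of $X_\fp$ of degree $f$ over $\FF_q$. It has $q^{2f}/f+O(q^f)$ elements, of which $O(q^f)$ lie on $\Sigma$.

The Frobenius endomorphism of $E$ modulo $\fp$ is the reduction of a generator $\pi=\pi_\fp$ of $\fp$ \cite[Ch.~II, \S\S9--10]{Sil}. For $\epsilon=\pm1$, put
\[
M_f^\epsilon=\ker\bigl(\pi^f-\epsilon\colon E(\overline\FF_q)\to E(\overline\FF_q)\bigr).
\]
As $\pi^f-\epsilon$ is prime to $\fp$, this module is the same as in characteristic zero. It is thus isomorphic to $\cO/(\pi^f-\epsilon)$; compare \cite{Len}. The $\FF_{q^f}$-points of $X_\fp\setminus\Sigma$ are the classes $\pm(P,P')$ with $(P,P')\in(M_f^\epsilon)^2\setminus A[2]$ for some $\epsilon$. We also put
\[
\fm=\fm_\fp=\prod_{f\le n}(\pi^{2f}-1)\cO .
\]
This ideal is prime to $\fp$ and divisible by $2$.

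\begin{defn}
A point of $\Omega_{\fp,f}$ is \emph{primitive of sign $\epsilon$} if it is represented by a pair $(P,P')$ that generates $M_f^\epsilon$.
\end{defn}

\begin{lem}\label{lem:linear}
\begin{enumerate}
\item The group $\Lambda(\fp)$ fixes $C\subset X_\fp$ pointwise. Each of its orbits in $\Omega_{\fp,f}\setminus\Sigma$ meets $D$. The primitive points of a given sign form one orbit, which has $\gg q^{2f}$ elements.
\item The group $\Lambda(\fm)$ fixes every geometric point of $X_\fp\setminus\Sigma$ of degree at most $n$. It preserves each $C_a$ and induces $\PSL_2(\FF_q)$ on it.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Lambda(\fp)$ maps onto $\SL_2(\cO/\fm)$, and $\Lambda(\fm)$ maps onto $\SL_2(\FF_q)$. This gives (2). For $\fa=(\pi^f-\epsilon)$, the Euclidean algorithm moves every vector of $(\cO/\fa)^2$ to the diagonal. The unimodular vectors form a single orbit, and their proportion is at least $\zeta_K(2)^{-1}$. The resulting $\gg q^{2f}$ points all have the same degree. This degree is $f$, because only $O(q^f)$ points of $X_\fp(\FF_{q^f})$ have smaller degree.
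\end{proof}

In particular, $\sigma\Lambda(\fm)\sigma$ induces $\PSL_2(\FF_q)$ on $D$. The next lemma combines Weil's bound with a sieve. An argument of the same kind is used to find generators in \cite[\S\S4--6]{KNS}.

\begin{lem}\label{lem:weil}
Let $y_j$ be one or two distinct points of $\Omega_{\fp,f}\cap D$, and let $\epsilon_j$ be signs. Some element of $\sigma\Lambda(\fm)\sigma$ sends each $y_j$ to a primitive point of sign $\epsilon_j$.
\end{lem}

\begin{proof}
Identify $D=E/\pm1$ with $\PP^1$ by the coordinate $x$. Let $\Theta$ be the set of geometric points over the $y_j$. We first move $\Theta$ away from $\infty$. After scaling by a suitable square in $\FF_q^*$, we may assume that the elements $s,s+1,s-1$, for $s\in\Theta$, are all distinct. Choose $s_j\in\Theta$ over $y_j$.

Let $E^+=E$, and let $E^-$ be its quadratic twist over $\FF_{q^f}$. Put
\[
J=\prod_j\Res_{\FF_{q^f}/\FF_q}E^{\epsilon_j},\qquad\text{so that}\qquad J(\FF_q)=\prod_jM_f^{\epsilon_j}.
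\]
Pull back the line $z\mapsto(s_j+z)_j$ along the $x$-coordinates, and take its smooth projective model. We obtain a curve $B$ over $\FF_q$ with a map $\iota\colon B\to J$. Over $\overline\FF_q$, we have $J=E^\Theta$, and $B$ is obtained from the line by adjoining the square roots of $(z+s)^3-(z+s)$ for $s\in\Theta$. Hence $B$ is geometrically irreducible and has bounded genus.

By the Lang isogeny, a nontrivial character $\chi$ of $J(\FF_q)$ gives a nontrivial character of the geometric fundamental group of $J$. We claim that it remains nontrivial on $B_{\overline\FF_q}$. It suffices to treat characters of prime order.

A character of order two comes from the multiplication-by-two cover of $E^\Theta$. The pullback of this cover to $B$ adjoins square roots of all the polynomials $z+s$ and $z+s\pm1$. These are independent modulo squares, so the pullback is connected.

Now let $\chi=\prod_{s\in\Theta}\chi_s$ have odd order, and suppose that $\iota^*\chi=1$. Changing the sign of the square root indexed by $s$ inverts $\chi_s$ and preserves the other factors. Thus $\iota^*\chi_s=1$. The $s$-th projection $B\to E$ has degree a power of two, so $\chi_s=1$. This proves the claim.

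Weil's bound now gives $\sum_{b\in B(\FF_q)}\chi(\iota(b))=O(\sqrt q)$ for all $\chi\ne1$. So a subgroup of $J(\FF_q)$ of index $h$ contains $\iota(b)$ for $\#B(\FF_q)/h+O(\sqrt q)$ points $b$. Let $l$ be the sum over $j$ of the numbers of prime ideals dividing $\pi^f-\epsilon_j$. By inclusion and exclusion, the number of $b$ for which every component of $\iota(b)$ is a generator is at least
\[
2^{-l}\,\#B(\FF_q)-O(2^l\sqrt q).
\]
The divisor bound gives $2^l=O(q^{1/8})$, so this is positive. Such a point $b$ lies over some $z\in\FF_q$, since $\iota$ vanishes over $z=\infty$. Translation by $z$ is the required element of $\PSL_2(\FF_q)$.
\end{proof}

\subsection{Multiple transitivity}

\begin{prop}\label{prop:alt}
The image of $\Gamma$ in $\Sym(\Omega_{\fp,f})$ contains $\Alt(\Omega_{\fp,f})$.
\end{prop}

\begin{proof}
Write $\Omega=\Omega_{\fp,f}$. The orbits of $\Lambda(\fm)$ in $\Omega\cap\Sigma$ have $\gg q$ elements. This group can therefore move a point of $\Omega\cap\Sigma$ out of any set of bounded size.

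We first show that, for $y\in\Omega\cap\Sigma$, the set $\Omega\setminus\Sigma$ lies in one orbit of the stabilizer $\Gamma_y$. The curve $C$ is not a component of $\sigma\Sigma$: it meets $D=\sigma C$ in one point, whereas the components of $\sigma\Sigma$ are disjoint. Applying $A[2]$ and $\Lambda(\fm)$, we may thus assume that $y\in C\setminus\sigma\Sigma$. By Lemma \ref{lem:linear}, $\Gamma_y$ then contains both $\Lambda(\fp)$ and $\sigma\Lambda(\fm)\sigma$. The first group moves any point of $\Omega\setminus\Sigma$ into $D$. The second makes it primitive of sign $+$, by Lemma \ref{lem:weil}. All such points are equivalent under $\Lambda(\fp)$, which proves the assertion.

Since $\sigma y\notin\Sigma$, it also follows that $\Gamma$ is transitive on $\Omega$. Hence there is a unique $\Gamma$-orbit $\Delta\subset\Omega\times\Omega$ whose fibers over the first factor have more than $\#\Omega/2$ elements. It contains all pairs $(y,z)$ with $y\in\Sigma$ and $z\notin\Sigma$. The fibers of every other orbit have $O(q^f)$ elements.

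We next show that $\Delta$ contains every pair $(y,z)$ of distinct points. We may assume that $y\in C$ and $z\in C_a$ for some $a$. If $a\ne0$, only boundedly many points of $C_a$ are sent into $\Sigma$ by $\gamma_a$. After applying an element of $\Lambda(\fm)$, we get $\gamma_ay\in C$ and $\gamma_az\notin\Sigma$, as required.

If $a=0$, we apply $\sigma$ and Lemma \ref{lem:weil} to make $y$ primitive of sign $+$ and $z$ primitive of sign $-$. The group $\Lambda(\pi^f-1)$ fixes $y$. The greatest common divisor of $\pi^f-1$ and $\pi^f+1$ divides $2$, so the image of this group in $\SL_2(\cO/(\pi^f+1))$ has bounded index. The $\Gamma_y$-orbit of $z$ therefore has $\gg q^{2f}$ elements, and $(y,z)\in\Delta$.

Thus $\Gamma$ is doubly transitive. By Bochert's theorem \cite[\S5.4]{DM}, if a doubly transitive group of sufficiently large degree does not contain the alternating group, then each of its nontrivial elements moves at least a quarter of the points. Take $\beta\in\fm\setminus\fp$. Then $u_\beta$ moves only points of $\Sigma$. It acts on $C$ as a translation of order $p>n$, so it moves some point of $\Omega$. The proposition follows.
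\end{proof}

We will twice use the following form of Goursat's lemma \cite[Lem.~5.2.2]{Rib}. Let a subgroup of a finite product of finite non-abelian simple groups map onto each factor. Then either it is the whole product, or its image in the product of some two factors is the graph of an isomorphism.

\begin{prop}\label{prop:independent}
For a finite set $S$ of large primes, the image of $\Gamma$ in $\prod_{\fp\in S}\prod_{f\le n}\Sym(\Omega_{\fp,f})$ contains the product of the alternating groups.
\end{prop}

\begin{proof}
Suppose not, and apply Goursat's lemma to the commutator subgroup of the image. The resulting isomorphism of alternating groups is induced by a unique bijection $\Omega_{\fp,f}\to\Omega_{\fq,f'}$ with $(\fp,f)\ne(\fq,f')$. By uniqueness, this bijection is $\Gamma$-equivariant. Comparing cardinalities, we see that $\fp\ne\fq$.

Choose $\beta\notin\fp$ divisible by $\fm_\fp$, by $\fq$, and by the prime-to-$\fp$ part of $\fm_\fq$. The proportion of $\Omega_{\fp,f}$ moved by $u_\beta$ is positive and less than $1/3$. If $\fp\nmid\pi_\fq^{2f'}-1$, then $u_\beta$ acts trivially on $\Omega_{\fq,f'}$, a contradiction.

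Otherwise $\fp\mid\pi_\fq^{f'}-\epsilon$ for some $\epsilon$. Let $M$ be the corresponding module modulo $\fq$. Then $u_\beta$ has $p$-power order on $M^2$. A closed point of $X_\fq$ of degree $f'$ has at most $2n<p$ representatives $(P,P')\in M^2$. If it is fixed, each representative is therefore fixed, so $\beta P=0$. This holds for at most a fraction $1/p$ of all $P\in M$. The module $M$ accounts for asymptotically half of $\Omega_{\fq,f'}$. Hence $u_\beta$ moves more than a third of this set, again a contradiction.
\end{proof}

\begin{defn}
A \emph{configuration} over $S$ is a family $Y=(Y_\fp)_{\fp\in S}$, where $Y_\fp$ is a set of closed points of $X_\fp$ of total degree at most $n$.
\end{defn}

\begin{cor}\label{cor:move}
For configurations $Y$ and $Y'$ over $S$, every family of degree-preserving bijections $Y_\fp\to Y'_\fp$ is induced by a single element of $\Gamma$.\qed
\end{cor}

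\section{Formal neighborhoods and embedded tuples}\label{sec:formal}

\subsection{A filtration}

Let $y$ be a closed point of $X_\fp$ of degree at most $n$. Let $\FF_y$ be its residue field and $T_y$ its tangent space in $X_\fp$. Let $W_y$ be the unramified extension of $\cO_\fp$ with residue field $\FF_y$. The completed local ring of $\cX$ at $y$ has the form $R_y=W_y[[z_1,z_2]]$.

\begin{defn}
Let $I_d\subset R_y$ be the ideal generated by the monomials $\pi^mz_1^{r_1}z_2^{r_2}$ with $nm+r_1+r_2\ge d$.
\end{defn}

Then $I_1$ is the maximal ideal, and $I_d=\sum_m\pi^mI_1^{\max(0,d-nm)}$ does not depend on the coordinates. The associated graded ring is $\FF_y[\pi,z_1,z_2]$, with $\pi$ in degree $n$. A $W_y$-automorphism of $R_y$ acts on it by a linear substitution in $z_1,z_2$.

Let $t_1,t_2$ be the formal parameters $-x/y$ on the two factors of $A$. They are odd, so the formal group law and its endomorphisms are given by odd power series. The functions $s=t_2/t_1$ and $\nu=t_1^2$ give coordinates along $C\setminus\{s=\infty\}$.

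\begin{lem}\label{lem:local}
\begin{enumerate}
\item Suppose that $y\notin\Sigma$. After an unramified quadratic extension of $W_y$, there are coordinates $t_1,t_2$ at $y$ in which every $g\in\Lambda(\fm)$ acts by odd power series with linear part $g$. The invariant differentials are $(1+O(t_j^2))\,dt_j$.
\item Suppose that $y\in C$, and let $M\ge1$. Every $g\in\SL_2(\cO)$ that is $\fp$-adically close enough to $1$ acts trivially on $R_y/I_M$.
\item Suppose that $y\in C\setminus\{s=\infty\}$, that $m\ge1$, and that $\beta\equiv\pi^m\bmod\fp^{m+1}$. Then $u_\beta^*\nu=\nu$ and $u_\beta^*s\equiv s+\pi^m\bmod I_{nm+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), lift $y$ to a point of the \'etale group scheme $A[\fm]$. This point is fixed by $\Lambda(\fm)$. Translation by it, followed by the quotient map, identifies the formal group of $A$ equivariantly with the formal neighborhood of $y$.

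For (2), the coefficients of the power series by which $g$ acts on the formal group depend continuously on $g$. The same then holds in the coordinates $s,\nu$, and in the other chart along $C$.

For (3), write $[\beta](t)=t\,b_\beta(t^2)$. The formal group law gives
\[
u_\beta^*s=s+b_\beta(\nu)(1+O(\nu)).
\]
We have $b_\alpha(\nu)\equiv\alpha\bmod I_1$ for all $\alpha\in\cO$. Since $[\pi](t)\equiv t^q\bmod\pi$ and $(q-1)/2>n$, we also have $b_\pi(\nu)\equiv\pi\bmod I_{n+1}$. The identity
\[
b_{\alpha\alpha'}(\nu)=b_{\alpha'}(\nu)\,b_\alpha\bigl(\nu\, b_{\alpha'}(\nu)^2\bigr)
\]
now gives $b_\beta(\nu)\equiv\pi^m\bmod I_{nm+1}$, by induction on $m$.
\end{proof}

\subsection{The action on jets}

Fix a configuration $Y$ over a finite set $S$ of large primes, a prime $\fp\in S$, and an integer $M\ge1$.

\begin{defn}\label{def:H}
Let $H\subset\Gamma$ consist of the elements that fix every point of $Y$, act trivially on $\FF_y$ for $y\in Y_\fp$, and act trivially on $R_y/I_M$ for $y\in Y_\fq$, $\fq\ne\fp$.
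\end{defn}

Replacing $Y$ by a $\Gamma$-translate conjugates $H$. By Corollary \ref{cor:move}, we may therefore put $Y$ in any convenient position when we construct elements of $H$.

\begin{lem}\label{lem:tangent}
The image of $H$ in $\prod_{y\in Y_\fp}\GL(T_y)$ contains $\prod_{y\in Y_\fp}\SL(T_y)$.
\end{lem}

\begin{proof}
Put $Y_\fq$ on $C$ for $\fq\ne\fp$. Put $Y_\fp$ outside $\Sigma\cup\rho^{-1}\Sigma$, subject to three conditions:
\begin{enumerate}
\item[(a)] $\theta(y)$ is nonzero and generates $\FF_y$ over $\FF_p$;
\item[(b)] the values $\theta(y)$ are pairwise non-conjugate over $\FF_p$;
\item[(c)] $d\theta(y)\ne0$.
\end{enumerate}
This is possible by Lemma \ref{lem:rho}. Indeed, over a field with $Q$ elements each fiber of $\theta$ has $O(Q)$ points, so the conditions exclude only $O(Q^{3/2})$ points. Condition (c) will be used in the next lemma.

Take $\beta\in\fm_\fp$ with $\beta\equiv1\bmod\fp$, and divisible by a high power of each $\fq\in S\setminus\{\fp\}$. By Lemma \ref{lem:local}, the elements $h_1=u_\beta$ and $h_2=\rho^{-1}u_\beta\rho$ lie in $H$. They act on $T_y$ as $1+N$ and $1+\rho^*N$. In a suitable basis, these are
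\[
\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\begin{pmatrix}1&\theta(y)\\0&1\end{pmatrix}.
\]
By Dickson's theorem \cite[Ch.~2, Th.~8.4]{Gor}, for $p\ge5$ these matrices generate $\SL_2(\FF_p(\theta(y)))=\SL(T_y)$.

Suppose that $\langle h_1,h_2\rangle$ does not map onto $\prod_y\PSL(T_y)$. By Goursat's lemma, two factors, indexed by $y$ and $y'$, are linked by an isomorphism. Up to conjugation in $\mathrm{PGL}_2$, it is induced by a field isomorphism $\phi$. Comparing the traces of $h_1^ah_2$, we get
\[
2+a\,\theta(y')=\pm\bigl(2+a\,\phi(\theta(y))\bigr)\qquad(a=1,2).
\]
The minus sign cannot hold for both values of $a$. Hence $\theta(y')=\phi(\theta(y))$, contrary to (b). So $\langle h_1,h_2\rangle$ maps onto $\prod_y\SL(T_y)$ modulo its center. As this product is perfect, the lemma follows.
\end{proof}

For $d\ge2$, let $H_d\subset H$ be the subgroup acting trivially on $R_y/I_d$ for all $y\in Y_\fp$. For $h\in H_d$, the operator $h^*-1$ maps $I_j$ into $I_{j+d-1}$. It induces a derivation $\delta_h$ of $\prod_y\FF_y[\pi,z_1,z_2]$, linear over $\prod_y\FF_y[\pi]$. Products in $H_d$ correspond to sums of derivations, and commutators correspond to brackets up to sign. Thus the sets $\fg_d=\{\delta_h\mid h\in H_d\}$ are additive groups with $[\fg_d,\fg_{d'}]\subset\fg_{d+d'-1}$. By Lemma \ref{lem:tangent}, they are stable under $\prod_y\SL(T_y)$.

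For a form $\psi\in\FF_y[z_1,z_2]$, let $v_\psi=(\partial_2\psi)\partial_1-(\partial_1\psi)\partial_2$ be its Hamiltonian vector field. We extend it by zero at the other points of $Y_\fp$.

\begin{lem}\label{lem:jets}
Let $d=nm+r\ge2$, with $0\le r<n$. Then $\pi^mv_\psi\in\fg_d$ for every $y\in Y_\fp$ and every form $\psi$ of degree $r+1$ over $\FF_y$.
\end{lem}

\begin{proof}
We first check that, for $1\le j\le n$, the space of forms of degree $j$ has no proper nonzero additive subgroup stable under $\SL_2(\FF_y)$. A nonzero stable subgroup contains a nonzero vector fixed by a Sylow $p$-subgroup. As $j<p$, we may take this vector to be $cz_1^j$. The diagonal torus multiplies it by arbitrary nonzero $j$-th powers. Their additive span is a subfield with at least $(\#\FF_y-1)/j$ elements, and so equals $\FF_y$. The subgroup thus contains all scalar multiples of $j$-th powers of linear forms, and these span the space.

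It is therefore enough to find an element $\sum_{y'}\pi^mv_{\psi_{y'}}$ of $\fg_d$ with $\psi_y\ne0$. Subtracting a suitable $\SL(T_y)$-translate then removes the other components and leaves a nonzero one at $y$.

Suppose that $r=0$, so that $m\ge1$. Put all of $Y$ on $C\setminus\{s=\infty\}$. Take $\beta\equiv\pi^m\bmod\fp^{m+1}$, divisible by high powers of the other primes of $S$. By Lemma \ref{lem:local}, we have $u_\beta\in H_{nm}$, and its derivation is $\pi^m\partial/\partial s$ at each point of $Y_\fp$.

Suppose that $(m,r)=(0,2)$. Put $Y$ in the position used in Lemma \ref{lem:tangent}. Take $g\in\Lambda(\fm_\fp)$ with $g\equiv-1\bmod\fp$, and close to $1$ at the other primes of $S$. Let $h=g\rho^{-1}g\rho\in H$. Use the coordinates of Lemma \ref{lem:local}(1) at $y$ and at $\rho y$. Modulo $I_3$, which contains $\pi$, we have
\[
g(t)=-t,\qquad\rho(t)=Jt+\rho_2(t),
\]
with $J$ an invertible matrix and $\rho_2$ quadratic. If $\rho_2$ were zero, the matrix of $d\rho$ in the invariant frames would be constant to first order at $y$, contrary to (c). We compute
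\[
h(t)\equiv t+2J^{-1}\rho_2(t)\bmod I_3 .
\]
So $h\in H_2$, and $\delta_h$ is nonzero at each $y$. Since $h$ preserves the nowhere vanishing $2$-form, $\delta_h$ has zero divergence. It is thus the Hamiltonian vector field of a cubic form at each $y$.

The remaining cases follow by induction on $r$. Indeed, the Poisson bracket of $z_1^2z_2$ with $z_1^j$ is $\pm jz_1^{j+1}\ne0$.
\end{proof}

\subsection{Embedded tuples}

Let $L/K$ be an extension of degree at most $n$. Let $\cW$ be a finite set of places of $L$ over large primes, and let $S$ be the set of these primes. For $w\in\cW$, let $\cO_w$ be the ring of integers of $L_w$, with uniformizer $\tau_w$ and residue field $\FF_w$. Let $e_w$ and $f_w$ be the ramification index and the residue degree over $K$.

By a \emph{tuple} we mean an element $x=(x_w)$ of $\prod_{w\in\cW}X(L_w)=\prod_{w\in\cW}\cX(\cO_w)$. Let $Z$ be the closure of $X(L)$ in this product. It is stable under $\Gamma$. The closed points $y_w$ to which the $x_w$ reduce form a configuration over $S$.

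\begin{defn}
A tuple is \emph{separated} if the points $y_w$ are distinct and $\deg y_w=f_w$ for all $w$. A component $x_w$ is \emph{immersive} if some element of $R_{y_w}$ takes a uniformizer of $\cO_w$ as its value at $x_w$. A tuple is \emph{embedded} if it is separated and all its components are immersive.
\end{defn}

\begin{prop}\label{prop:embedded}
Every embedded tuple lies in $Z$.
\end{prop}

\begin{proof}
Let $x'$ be embedded. By Corollary \ref{cor:move}, we may assume that its configuration $Y$ lies on $C\setminus\{s=\infty\}$. Lift the $s$-coordinate of the reduction of $x'_w$ to an element $s_w$ of the maximal unramified subring of $\cO_w$. Let $x_w$ be the point $s=s_w+\tau_w$ of $C$. The tuple $x$ is embedded and has the same reduction as $x'$. It lies in $Z$, by weak approximation on $C\cong\PP^1$. It remains to approximate $x'$ by $\Gamma$-translates of $x$.

For $d=nm+r$ with $0\le r<n$, put
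\[
J_d=\tau_w^{\,e_wm+\min(r,e_w)}\cO_w .
\]
Since $e_w\le n$, every local $\cO_\fp$-homomorphism $R_{y_w}\to\cO_w$ maps $I_d$ into $J_d$. Fix $M$ and $\fp\in S$. The group $H$ does not change the components over other primes modulo $J_M$. We can thus treat the primes one at a time. Using elements of $H$, we will achieve $x_w\equiv x'_w\bmod J_d$ for all $w\in\cW$ over $\fp$, by induction on $d$. This holds for $d=1$.

If $e_w=1$, then $J_2=J_1$. If $e_w\ge2$, the coordinates $z=(z_1,z_2)$ satisfy $z(x_w)\equiv\tau_w\xi_w\bmod\tau_w^2$ with $\xi_w\in T_{y_w}$. This vector is nonzero because $x_w$ is immersive, and the same holds for $x'_w$. Lemma \ref{lem:tangent} lets us match these vectors, which gives the case $d=2$.

Suppose that the congruences hold for some $d=nm+r\ge2$. If $r\ge e_w$, then $J_{d+1}=J_d$ at $w$. Otherwise $J_d/J_{d+1}$ is spanned by $\pi^m\tau_w^r$. By Lemma \ref{lem:jets}, we can change $z(x_w)$ modulo $J_{d+1}$ by $\pi^m\tau_w^rv_\psi(\xi_w)$, for any form $\psi$ of degree $r+1$. The other components over $\fp$ are unchanged modulo $J_{d+1}$. For $r=0$, the field $v_\psi$ is an arbitrary constant vector. For $r\ge1$, choose coordinates with $\xi_w=(1,0)$. Then $\psi=az_1^rz_2+bz_1^{r+1}$ gives the arbitrary vector $(a,-(r+1)b)$. This completes the induction.
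\end{proof}

\section{Division maps; uniform approximation}\label{sec:division}

Let $\cU\subset\cX$ be the union of the smooth fibers of $\varphi$. Over the large primes, the fiberwise multiplication $[r]\colon\cU\to\cU$ is finite and \'etale for every $r\mid n!$.

\begin{defn}
A tuple $x'$ is a \emph{source} of a tuple $x$ if $x$ is obtained from $x'$ by finitely many steps of the following two kinds: applying an element of $\Gamma$, or applying $[r]$, with $r\le n$, to a tuple in $\prod_w\cU(L_w)$.
\end{defn}

These maps are continuous on open sets and preserve $L$-points. So $x\in Z$ as soon as some source of $x$ lies in $Z$.

\subsection{Smooth fibers}

\begin{lem}\label{lem:division}
Let $\fp$ be large, let $f\le n$, and let $\ell\le n$ be a prime number. Each of the following conditions holds for $\gg q^{2f}$ points of $\Omega_{\fp,f}\cap\cU$:
\begin{enumerate}
\item the point has a preimage of degree $f$ under $[n!]$;
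\item it has two distinct preimages of degree $f$ under $[\ell]$;
\item it has a preimage of degree $\ell f$ under $[\ell]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Q=q^f$. Only $O(Q)$ points of $\cU(\FF_Q)$ have degree less than $f$. So (1) follows from the fact that $[n!]$ has bounded degree.

Choose a coordinate $t$ on the base of $\varphi$ with $\Phi=\{t=0\}$. Over $K((t))$, the generic fiber is a Tate curve whose parameter $\bq$ has valuation $8$. The element $-1$ if $\ell=2$, and $\bq^{1/\ell}$ if $\ell$ is odd, gives a point of order $\ell$ over an extension with residue field $K$. The curve of points of order $\ell$ in the fibers of $\varphi$ thus has a component whose function field has a place with residue field $K$. This component is geometrically irreducible, and it remains so modulo large primes. By Weil's bound, $\gg Q$ smooth fibers over $\FF_Q$ have a rational point $P$ of order $\ell$.

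In such a fiber, every $\ell$-th multiple of a rational point has two rational preimages. If it has degree $f$, these define distinct closed points. This gives (2). Let $\mathrm{Fr}$ be the Frobenius of the fiber over $\FF_Q$. By Lang's theorem, the equation $\mathrm{Fr}(z)-z=P$ has $\gg Q$ solutions. Each solution has degree $\ell$ over $\FF_Q$, and $[\ell]z$ is rational. This gives (3).
\end{proof}

\begin{lem}\label{lem:separate}
Every tuple $x$ has a separated source $x'$ such that $x'_w$ is immersive whenever $x_w$ is.
\end{lem}

\begin{proof}
The total degree of the configuration of $x$, summed over $S$, is at most $\sum_wf_w$. Equality holds exactly when $x$ is separated. If $x$ is not separated, we construct a source with larger total degree. There is a point $y$ of the configuration of one of two kinds. Either $y=y_w$ for at least two places $w$, in which case we put $\ell=2$. Or $y=y_w$ for a single place, and some prime $\ell$ divides $f_w/\deg y$.

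By Corollary \ref{cor:move}, we can move $y$ to a point as in Lemma \ref{lem:division}(2) in the first case, and as in (3) in the second. At the same time, we move all the other points of the configuration to points as in (1).

The reduction of every $x_w$ now lifts along $[\ell]$ to an $\FF_w$-point. In the first case we use both preimages of $y$, and in the second the preimage of degree $\ell\deg y$. By Hensel's lemma, these choices lift to a tuple $x'$ with $[\ell]x'=x$. Its configuration has larger total degree. If a function takes a uniformizer as its value at $x_w$, its pullback by $[\ell]$ does so at $x'_w$.
\end{proof}

\subsection{The Tate fiber}

We recall the form of the Tate uniformization \cite[Ch.~V, \S\S3--5]{Sil}. Let $\bq$ be an element of positive valuation in a complete discretely valued field. The first Weierstrass coordinate of the point with parameter $u$ on the Tate curve is
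\[
\zeta(u)=\sum_{m\in\ZZ}\frac{\bq^mu}{(1-\bq^mu)^2}-2\sum_{m\ge1}\frac{m\bq^m}{1-\bq^m}.
\]
Up to the sign of the point, we may assume that $0\le v(u)\le v(\bq)/2$. Then
\begin{equation}\label{eq:tate}
\begin{cases}
v(\zeta)\le0&\text{if }v(u)=0,\\
v(\zeta-u)>v(u)&\text{if }0<v(u)<v(\bq)/2,\\
v(\zeta)\ge v(\bq)/2&\text{if }v(u)=v(\bq)/2.
\end{cases}
\end{equation}

Over $K[[t]]$, the minimal Weierstrass model of $\varphi$ is isomorphic to a Tate curve with $\bq\in t^8K[[t]]^*$. The series $\bq$ lies in $\ZZ[[1/j]]$, where $j$ is the $j$-invariant of $\varphi$. The isomorphism requires only the square root of a unit, whose constant term is a square because $\Phi$ is split. So only finitely many primes occur in the denominators. For large $\fp$, the isomorphism is defined over $\cO_\fp[[t]]$, and $\bq\in t^8\cO_\fp[[t]]^*$. Thus $\zeta$ belongs to $R_y$ for every point $y\in\Phi\subset X_\fp$ off the zero section.

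Let $\Phi_1$ be the component of $\Phi$ met by the points over $\overline K((t))$ with $v(u)=1$. By \eqref{eq:tate}, the function $\zeta/t$ is a unit at its generic point. For large $\fp$, it is therefore a unit at all but boundedly many points of $\Phi_1\subset X_\fp$. Let $\Phi_1^\circ$ be the complement in $\Phi_1$ of these exceptions and of the other components of $\Phi$. At a point of $\Phi_1^\circ$, we may take $\zeta$ as one of the coordinates $z_1,z_2$.

\begin{lem}\label{lem:tate}
Let $x$ be a separated tuple, and let $w\in\cW$. Then $x$ has a source that is immersive at $w$ and at every place where $x$ is immersive.
\end{lem}

\begin{proof}
Move $y_w$ into $\Phi_1^\circ$, and all the other points of the configuration to points as in Lemma \ref{lem:division}(1). Take coordinates with $z_1=\zeta$ at $y_w$. Write $\tau=\tau_w$ and $e=e_w$, and let $v$ be the normalized valuation of $L_w$. We use the group $H$ for the prime below $w$; it does not change any reduction. We claim that some element of $H$ achieves
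\begin{equation}\label{eq:lead}
\zeta(x_w)\equiv\tau^r\bmod\tau^{r+1}\qquad\text{for some }1\le r\le e.
\end{equation}

Let $r_0$ be the smaller of the valuations of $z_1(x_w)$ and $z_2(x_w)$. If $r_0<e$, then $H$ acts on the nonzero vector $\tau^{-r_0}z(x_w)\bmod\tau$ through its action on $T_{y_w}$. Lemma \ref{lem:tangent} gives \eqref{eq:lead} with $r=r_0$. If $r_0\ge e$, Lemma \ref{lem:jets} with $d=n$ lets us change $z(x_w)$ by an arbitrary multiple of $\pi$ modulo $\tau^{e+1}$. This gives \eqref{eq:lead} with $r=e$.

Now $v(t(x_w))=r$. So $x_w$ lies on a smooth fiber over $L_w$, which is a Tate curve with $v(\bq)=8r$. By \eqref{eq:tate} and \eqref{eq:lead}, one of the points $\pm x_w$ has a parameter $u\equiv\tau^r\bmod\tau^{r+1}$. As $p>r$, Hensel's lemma shows that $u$ is the $r$-th power of a uniformizer. Hence $x_w=[r]x'_w$ for an $L_w$-point $x'_w$ of the same fiber, and $v(\zeta(x'_w))=1$ by \eqref{eq:tate}. This point is immersive.

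At each other place, the reduction has a rational preimage under $[r]$, since $r\mid n!$. We lift it by Hensel's lemma. As in Lemma \ref{lem:separate}, immersive components remain immersive.
\end{proof}

\begin{thm}[Uniform approximation]\label{thm:uniform}
For every $n\ge1$ there is a number $p_0(n)$ with the following property. Let $L/K$ be an extension of degree at most $n$, and let $\cW$ be a finite set of finite places of $L$ of residue characteristic greater than $p_0(n)$. Then $X(L)$ is dense in $\prod_{w\in\cW}X(L_w)$.
\end{thm}

\begin{proof}
We may assume that $n\ge3$. Given a tuple, apply Lemmas \ref{lem:separate} and \ref{lem:tate} alternately until all components are immersive, and then apply Lemma \ref{lem:separate} once more. This gives an embedded source, which lies in $Z$ by Proposition \ref{prop:embedded}. So the given tuple lies in $Z$.
\end{proof}

\section{Hilbert schemes; varieties of positive Kodaira dimension}\label{sec:applications}

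\subsection{Relative Weil restrictions}

On a smooth geometrically integral variety, the local points of a dense open subset are dense among all local points, by the implicit function theorem. Weak weak approximation is thus a birational invariant of such varieties.

\begin{prop}\label{prop:family}
Let $k$ be a number field, and let $T$ be a smooth quasi-projective $k$-rational variety. Let $T'\to T$ be a finite \'etale cover, and suppose that $T'$ is also given the structure of a $K$-scheme. Then
\[
V=\Res_{T'/T}(X\times_KT')
\]
satisfies weak weak approximation over $k$.
\end{prop}

\begin{proof}
The morphism $V\to T$ is smooth, and its geometric fibers are powers of $X$. So $V$ is smooth and geometrically integral. For $t\in T(k)$, the fiber $T'_t$ is the spectrum of a product of number fields $L$ containing $K$. Their degrees over $K$ are bounded by some $n$ independent of $t$. The fiber $V_t$ is the product of the varieties $\Res_{L/k}X_L$.

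Let $S$ be a finite set of finite places of $k$ of residue characteristic greater than $p_0(n)$. For $v\in S$, let $U_v\subset V(k_v)$ be a nonempty open set. Its image in $T(k_v)$ is open, by smoothness. Weak approximation on $T$ gives $t\in T(k)$ such that $V_t(k_v)$ meets $U_v$ for all $v\in S$. Apply Theorem \ref{thm:uniform} to each field $L$ and to all its places over $S$. We obtain a point of $V_t(k)$ lying in every $U_v$.
\end{proof}

\subsection{Hilbert schemes}

The Hilbert scheme $X^{[r]}$ of $r$ points on $X$ is a hyperk\"ahler variety of dimension $2r$ \cite{Bea}.

\begin{thm}\label{thm:hilb}
For every $r\ge1$ and every number field $k\supset K$, the variety $X^{[r]}$ satisfies weak weak approximation over $k$.
\end{thm}

\begin{proof}
Let $T$ be the space of monic separable polynomials of degree $r$ over $k$, and let $T'\to T$ be the scheme of their roots. The variety $V$ of Proposition \ref{prop:family} parametrizes pairs consisting of $t\in T$ and a morphism $T'_t\to X$. Let $V^\circ$ be the dense open subset where this morphism is a closed immersion. Taking the image defines a morphism $V^\circ\to X^{[r]}$.

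Every \'etale algebra over an infinite field is generated by one element. Hence the image of $V^\circ(k_v)$ contains all reduced subschemes of length $r$ defined over $k_v$. These are dense in $X^{[r]}(k_v)$. Weak weak approximation therefore passes from $V^\circ$ to $X^{[r]}$.
\end{proof}

\subsection{Positive Kodaira dimension}

\begin{thm}\label{thm:kod}
\begin{enumerate}
\item Let $d\ge5$ and $0\le\kappa\le d-4$. There is a smooth projective geometrically integral $K$-variety of dimension $d$ and Kodaira dimension $\kappa$ that satisfies weak weak approximation over every number field containing $K$.
\item Let $d\ge9$ and $0\le\kappa\le d-8$. There is a smooth projective geometrically integral $\QQ$-variety of dimension $d$ and Kodaira dimension $\kappa$ that satisfies weak weak approximation over every number field.
\end{enumerate}
\end{thm}

\begin{proof}
Put $X_0=X$ in case (1), and $X_0=\Res_{K/\QQ}X$ in case (2). The canonical bundle of $X_0$ is trivial. Put $m=d-2\dim X_0\ge1$ and $T=\PP^\kappa\times\PP^{m-\kappa}$. Let $T'\to T$ be a double cover branched along a smooth divisor of bidegree
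\[
(2\kappa+4,\ 2(m-\kappa)+2),
\]
where a factor of dimension zero is ignored. The canonical bundle of $T'$ is the pullback of $\cO_{\PP^\kappa}(1)$. So $T'$ has Kodaira dimension $\kappa$, and so does $W=T'\times X_0\times X_0$.

Let $\iota$ be the involution of $W$ that acts on $T'$ by the covering involution and exchanges the two copies of $X_0$. Its fixed locus is smooth of codimension $c=\dim X_0+1\ge3$. Let $b\colon\widetilde W\to W$ be the blow-up of this locus, with exceptional divisor $F$. The fixed locus of $\iota$ on $\widetilde W$ is $F$. Hence $V=\widetilde W/\iota$ is smooth, projective and geometrically integral of dimension $d$.

If $g\colon\widetilde W\to V$ is the quotient map, then
\[
g^*K_V=K_{\widetilde W}-F=b^*K_W+(c-2)F.
\]
The Iitaka dimension is unchanged by a finite surjective pullback, and by adding an effective $b$-exceptional divisor to $b^*K_W$. Thus $V$ has Kodaira dimension $\kappa$.

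Over the complement of the branch divisor in $T$, the variety $V$ is $\Res_{T'/T}(X_0\times T')$. In case (2), this is the Weil restriction of $X$ along $T'\otimes_\QQ K\to T$. In both cases, Proposition \ref{prop:family} applies after base change to any number field allowed by the statement.
\end{proof}

\begin{example}
Let $B$ be the genus two curve $y^2=x^6+1$. Let $\iota$ act on $B\times X\times X$ by the hyperelliptic involution and the exchange of the two copies of $X$. A resolution of $(B\times X\times X)/\iota$ is a fivefold of Kodaira dimension one. It satisfies weak weak approximation over every number field containing $i$.
\end{example}

\begin{rem}
By \cite[Th.~3.5.7]{Ser}, the varieties of Theorems \ref{thm:hilb} and \ref{thm:kod} have the Hilbert property. The exceptional sets in our proofs contain the archimedean places and the places of small residue characteristic, and we have not made $p_0(n)$ explicit. The construction leaves open whether weak weak approximation can hold when $\kappa>0$ and $d-3\le\kappa\le d-1$.
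\end{rem}

\end{document}
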